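# A short proof of the lottery society theorem for the Lucas–Moll system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Novikov, Roquejoffre and Ryzhik studied the Lucas–Moll model of knowledge diffusion when the maximal learning rate $\alpha_1$ is smaller than the diffusivity $\kappa$. They proved that the median agent moves at speed $2\sqrt{\kappa\alpha_1}$ and the learning front at speed $\kappa+\alpha_1$. We give a short proof based on the comparison principle and one integration by parts. It applies to general concave search functions and locates the learning front up to a bounded error. Combined with Bramson's theorem, it also gives convergence to the Fisher–KPP wave, which those authors left open.

## 1. Introduction

### The system

Let $\rho>\kappa>0$, and write
$$\beta=\rho-\kappa,\qquad \mathcal L=\partial_t+\kappa\partial_x^2+2\kappa\partial_x .$$
The Lucas–Moll system [6, 1], in the derivative formulation of [8, 3], is posed for $0<t<T$ and $x\in\mathbb R$:
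$$F_t=\kappa F_{xx}+gF,\qquad g(t,x)=\int_{-\infty}^x a(t,y)\,(-F_y(t,y))\,dy,\tag{1}$$
$$\mathcal Lw+\beta(1-s-w)-aFw=0,\tag{2}$$
$$a=\alpha(s),\qquad s=s_m(I),\qquad I(t,x)=\frac{e^{-x}}{\beta}\int_x^\infty e^y\,w(t,y)F(t,y)\,dy.\tag{3}$$
The boundary conditions are $F(t,-\infty)=w(t,+\infty)=1$ and $F(t,+\infty)=w(t,-\infty)=0$. The data are as in [3]:

- $F(0,\cdot)=F_0$ is nonincreasing, equal to $1$ for $x\le -L_0$ and to $0$ for $x\ge L_0$;
- $w(T,\cdot)=w_T$ is nondecreasing, with limits $0$ and $1$.

The search function $\alpha\in C[0,1]\cap C^1(0,1]$ is strictly concave, with $\alpha(0)=0$, $\alpha'(0)=+\infty$ and $\alpha'(1)>0$. Put $\alpha_1=\alpha(1)$ and $I_c=1/\alpha'(1)$.

The strategy $s_m(I)$ maximizes $1-s+\alpha(s)I$ over $s\in[0,1]$. Thus $s_m(I)=1$ for $I\ge I_c$, and $\alpha'(s_m(I))=1/I$ for $0<I<I_c$. Comparing the maximizer with $s=0$ gives
$$0\le s_m(I)\le\min(1,\alpha_1I)\qquad\text{for } I\ge0.\tag{4}$$

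By a *solution* we mean a bounded classical solution in $0<t<T$ that attains its data in $L^1_{\rm loc}$, with $I$ finite and $\sup_t\|F_x(t,\cdot)\|_{L^1}<\infty$. The last condition gives meaning to $g$. It is automatic when $F(t,\cdot)$ is the tail of a probability distribution, as in the model. As in [3], the results concern any solution, and existence is not discussed.

The *median front* $\eta_m$ and the *learning front* $\eta_\ell$ are defined by
$$F(t,\eta_m(t))=\tfrac12,\qquad I(t,\eta_\ell(t))=I_c .$$
Agents to the left of $\eta_\ell(t)$ only learn, so $F(t,\eta_\ell(t))$ is the fraction of agents who produce.

### Previous results

Traveling waves were constructed in [7, 8]; they require $\alpha_1>\kappa$. We consider the opposite regime $\alpha_1<\kappa$, and set
$$c_*=2\sqrt{\kappa\alpha_1},\qquad v=\kappa+\alpha_1,\qquad \lambda=\sqrt{\alpha_1/\kappa}\in(0,1),\qquad \gamma=\kappa\lambda(1-\lambda)^2>0 .$$
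For $\alpha(s)=\alpha_1\sqrt s$, Berestycki, Novikov, Roquejoffre and Ryzhik [3, Theorem 1.2] proved that
$$\eta_m(t)=c_*t+o(t),\qquad \eta_\ell(t)=vt+o(t).$$
This means that, for every $\varepsilon>0$, the errors are at most $\varepsilon t$ on an interval $[t_\varepsilon,T-t'_\varepsilon]$, with $t_\varepsilon$ and $t'_\varepsilon$ independent of $T$. They call this regime the *lottery society*.

To my knowledge, theirs is the only previous proof. It uses:

- Krylov–Safonov and Schauder estimates (§3.3);
- a bound on the instantaneous speed $\dot\eta_\ell$ (§3.4);
- a barrier for $w$ in the frame of $\eta_\ell$, and an auxiliary "intrinsic" front (§§3.5, 3.7);
- a comparison principle for a nonlocal equation (§4.2);
- a subsolution with a time-dependent cosine corrector, verified region by region (§4.4).

### What is new

**Theorem 1.** *Let $\alpha_1<\kappa<\rho$. Every solution satisfies:*

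*(a) $|\eta_\ell(t)-vt|\le C$ and $F(t,\eta_\ell(t))\le Ce^{-\gamma t}$ for $1\le t\le T-1$;*

*(b) for every $\varepsilon>0$, $|\eta_m(t)-c_*t|\le\varepsilon t$ for $t_\varepsilon\le t\le T-1$.*

*The constant $C$ depends only on $\kappa,\rho,\alpha,L_0$, and $t_\varepsilon$ depends only on these and $\varepsilon$.*

This contains the theorem of [3]. The main contribution is the self-contained proof in Section 2, which replaces the five items above by two observations.

1. *Keep the mean search rate unknown.* Let $r(t)=g(t,+\infty)$ and $X(t)=\kappa t+\int_0^t r$. Whatever $r$ is, the fraction of agents beyond $X(t)$ is exponentially small, while $\eta_\ell(t)\ge X(t)-C$. So almost everyone searches full time, and $r(t)\to\alpha_1$ exponentially fast.

2. *One explicit function serves both equations.* Since $v<2\kappa$, the equation $\mathcal L\phi=0$ has an explicit increasing solution that depends only on $x-vt$ and is bounded above. It is both a lower bound for $w$ and a test function for $e^xF$. It moves at constant speed, so no regularity of $\eta_\ell$ is needed.

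Some ingredients are borrowed. Upper bounds by linearization, and the idea of an exponential barrier for $w$, appear in [3]. The quantity $r$ appears in the speed formula for critical waves [1, 7, 8]. Weighted moments ahead of a moving boundary are familiar from [5]. Step 5 is the classical argument of Aronson and Weinberger [2], a version of which is also used in [3].

Section 3, which is not needed for Theorem 1, proves convergence to the Fisher–KPP wave.

## 2. Proof of Theorem 1

The letter $C$ denotes positive constants that depend only on $\kappa,\rho,\alpha,L_0$. We write $P_t=e^{t\kappa\partial_x^2}$ for the heat semigroup. "Comparison" means the standard comparison principle for a local parabolic equation on $\mathbb R$, for distributional sub- and supersolutions of at most exponential growth.

### Step 0. Signs

Differentiating Duhamel's formula for (1) shows that $f=-F_x$ is the mild $L^1$ solution of
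$$f_t=\kappa f_{xx}+(g-aF)f$$
whose initial datum is the probability measure $-dF_0$. This is a linear equation with a bounded coefficient, so $f>0$ for $t>0$. Hence $0<F<1$ and $\int f\,dx=1$. The constants $0$ and $1$ are a subsolution and a supersolution of the backward equation (2), so $0\le w\le1$.

It follows that $e^xI$ is positive and nonincreasing in $x$, so $I$ decreases strictly from $+\infty$ to $0$. Both fronts are therefore well defined, and $a=\alpha_1$ for $x\le\eta_\ell(t)$.

Define
$$r(t)=\int_{\mathbb R}af\,dx\in[0,\alpha_1],\qquad R(t)=\int_0^tr(\tau)\,d\tau,\qquad X(t)=\kappa t+R(t)\le vt .$$
Since $r-g=\int_x^\infty af$ and $\alpha_1-r=\int_{\eta_\ell}^\infty(\alpha_1-a)f$, we have
$$r-\alpha_1F\le g\le r,\qquad\quad \alpha_1-r(t)\le\alpha_1F(t,\eta_\ell(t)).\tag{5}$$

### Step 1. Upper bounds

Since $0\le g\le r$, comparison gives
$$P_t\mathbf 1_{(-\infty,-L_0)}\le P_tF_0\le F(t,\cdot)\le e^{R(t)}P_tF_0.\tag{6}$$
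For every $\mu>0$ we have $F_0\le e^{-\mu(x-L_0)}$, and therefore
$$F(t,x)\le\exp\big(R(t)+\kappa\mu^2t-\mu(x-L_0)\big).\tag{7}$$

Take $\mu=1$ in (7) to bound $F$. To bound $I$, use $w\le1$, (6), and $\int e^xP_tF_0\,dx=e^{\kappa t}\int e^xF_0\,dx$. This gives
$$F+I\le Ce^{-(x-vt)},\qquad\text{and hence}\qquad \eta_\ell(t)\le vt+C.\tag{8}$$

Next take $\mu=\lambda$. Since $R\le\alpha_1t=\kappa\lambda^2t$ and $\lambda<1$,
$$R+\kappa\lambda^2t-\lambda X=(1-\lambda)(R-\kappa\lambda t)\le-\gamma t .$$
Thus
$$F(t,X(t)+y)\le Ce^{-\gamma t-\lambda y}\qquad\text{for all }y\in\mathbb R.\tag{9}$$

### Step 2. A lower bound for $w$

Let $\theta=1-\alpha_1/\kappa\in(0,1)$ and $E(t,x)=e^{-\theta(x-vt)}$. Then
$$\mathcal LE=\theta(v+\kappa\theta-2\kappa)E=0 .$$
By (2), (4) and (8), for any sufficiently large constant $K$,
$$(\beta-\mathcal L)(1-w)=\beta s+aFw\le C\min\big(1,e^{-(x-vt)}\big)\le\beta KE .$$
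The function $Z=e^{-\beta(T-t)}+KE$ satisfies $(\beta-\mathcal L)Z=\beta KE$ and $Z(T,\cdot)\ge1$. Comparison backward in time gives $1-w\le Z$. In particular,
$$w\ge\phi:=1-e^{-\beta}-KE\qquad\text{for }t\le T-1.\tag{10}$$

The function $\phi$ solves $\mathcal L\phi=0$, increases in $x$, and vanishes at
$$\xi(t)=vt+\frac1\theta\log\frac{K}{1-e^{-\beta}} .$$
By (8), we can fix $K=K(\kappa,\rho,\alpha,L_0)$ so large that $\xi(t)\ge\max(X(t),\eta_\ell(t))$ for all $t$.

### Step 3. The learning front keeps up with $X$

Put
$$h=e^x\phi,\qquad N(t)=\int_{\xi(t)}^\infty hF\,dx .$$
The equation $\mathcal L\phi=0$ says that $h_t+\kappa h_{xx}=\kappa h$. At $x=\xi(t)$ we have $h=0$ and $h_x>0$. Multiplying (1) by $h$ and integrating by parts gives, for almost every $t$,
$$N'(t)=\int_{\xi(t)}^\infty(\kappa+g)\,hF\,dx+\kappa\,(h_xF)(t,\xi(t)).$$
(To justify this at infinity, insert a cutoff $\chi(x-n)$, integrate in time, and let $n\to\infty$ using (7) with $\mu=2$.)

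The boundary term is positive. For $x\ge\xi(t)\ge X(t)$, (5) and (9) give $g\ge r-Ce^{-\gamma t}$. Therefore
$$(\log N)'\ge\kappa+r-Ce^{-\gamma t}=X'-Ce^{-\gamma t}.$$
The lower bound in (6) gives $N(1)\ge1/C$. Hence $\log N(t)\ge X(t)-C$ for $t\ge1$.

For $1\le t\le T-1$, the definition of $\eta_\ell$, the inequality $\eta_\ell\le\xi$, and (10) give
$$\beta I_c\,e^{\eta_\ell(t)}=\int_{\eta_\ell(t)}^\infty e^xwF\,dx\ge N(t).$$
We conclude that
$$\eta_\ell(t)\ge X(t)-C\qquad\text{for }1\le t\le T-1.\tag{11}$$

### Step 4. Proof of (a)

By (11) and (9), $F(t,\eta_\ell(t))\le Ce^{-\gamma t}$. Then (5) gives
$$0\le\alpha_1-r(t)\le Ce^{-\gamma t}\qquad\text{for }1\le t\le T-1.\tag{12}$$
Integrating, we get $X(t)\ge vt-C$. Together with (11) and (8), this proves (a).

### Step 5. Proof of (b)

With $\mu=\lambda$, (7) gives $F\le Ce^{-\lambda(x-c_*t)}$. Hence $\eta_m(t)\le c_*t+C$.

For the lower bound, fix $c\in(0,c_*)$ and choose $r_0\in(\frac34\alpha_1,\alpha_1)$ with $c^2<4\kappa r_0$. By (5) and (12), there is a time $\tau\ge1$, independent of $T$ and of the solution, such that
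$$F_t\ge\kappa F_{xx}+F(r_0-\alpha_1F)\qquad\text{for }\tau\le t\le T-1 .$$
Let $\psi(z)$ solve, for $z\ge 0$,
$$\kappa\psi''+c\psi'+\psi(r_0-\alpha_1\psi)=0,\qquad\psi(0)=\tfrac34,\quad\psi'(0)=0 .$$
Every critical point with $0<\psi\le\frac34$ is a strict local maximum, so $\psi$ decreases as long as it is positive. If it stayed positive, $(\psi,\psi')$ would converge to the equilibrium $(0,0)$. This is impossible, because $c^2<4\kappa r_0$ makes that equilibrium a focus. So $\psi$ has a first zero $z_0>0$.

Set $\psi=\frac34$ on $(-\infty,0]$ and $\psi=0$ on $[z_0,\infty)$. The resulting function is $C^1$ at $0$ and has a convex corner at $z_0$. Hence $\psi(x-ct)$ is a subsolution of $u_t=\kappa u_{xx}+u(r_0-\alpha_1u)$.

By (6), there is $D=D(\kappa,\tau,L_0)$ such that $F(\tau,x)\ge\frac34$ for $x\le-D$. Comparison gives
$$F(t,x)\ge\psi\big(x+D+z_0-c(t-\tau)\big)\qquad\text{for }\tau\le t\le T-1 .$$
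Thus $\eta_m(t)\ge c(t-\tau)-D-z_0$. Since $c<c_*$ was arbitrary, (b) follows. ∎

## 3. A by-product: convergence to the Fisher–KPP wave

The authors of [3] expect, but do not prove, that $F$ converges to a Fisher–KPP wave. Because the error in (12) is integrable in time, this can now be deduced from the classical theory.

Let $S_t$ be the solution semigroup of $u_t=\kappa u_{xx}+\alpha_1u(1-u)$. Let $U$ be its traveling wave of speed $c_*$, normalized by $U(0)=\frac12$. The derivative $U'$ is bounded and strictly negative. Put
$$m(t)=c_*t-\frac{3}{2\lambda}\log t .$$

**Bramson's theorem [4].** *Let $u_0:\mathbb R\to[0,1]$ be nonincreasing, with $u_0(-\infty)=1$ and $u_0(x)=O(e^{-\mu x})$ as $x\to+\infty$ for some $\mu>\lambda$. Then there is $x_0$ such that $(S_tu_0)(m(t)+x_0+\cdot)\to U$ uniformly on $\mathbb R$ as $t\to\infty$.*

**Theorem 2.** *Fix $\kappa,\rho,\alpha$ and $F_0$ as in Theorem 1. There is a constant $M$, and for each $\varepsilon>0$ a time $t_\varepsilon$, both independent of $T$ and $w_T$, such that every solution satisfies*
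$$|\eta_m(t)-m(t)|\le M,\qquad\|F(t,\eta_m(t)+\cdot)-U\|_\infty\le\varepsilon\qquad\text{for }t_\varepsilon\le t\le T-1 .$$

**Proof.** Let $1\le\tau\le t\le T-1$. Since $g\le\alpha_1(1-F)$, the function $F$ is a subsolution of the Fisher–KPP equation. By (5), the function $\tilde F=F\exp\int_\tau^t(\alpha_1-r)$, which is at least $F$, is a supersolution:
$$\tilde F_t-\kappa\tilde F_{xx}\ge\alpha_1(1-F)\tilde F\ge\alpha_1(1-\tilde F)\tilde F .$$
Comparison and (12) give
$$\exp(-Ce^{-\gamma\tau})\,S_{t-\tau}F(\tau,\cdot)\le F(t,\cdot)\le S_{t-\tau}F(\tau,\cdot).\tag{13}$$

The function $F(\tau,\cdot)$ depends on the solution, so we obtain uniformity by compactness. Take any sequence of solutions $F^n$, with horizons $T_n$ and median fronts $\eta_m^n$, and any times $t_n\to\infty$ with $t_n\le T_n-1$. Fix a small $\delta>0$, and then fix $\tau$ so that the prefactor in (13) is at least $e^{-\delta}$.

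Let $G=P_\tau F_0$. By (6), $G\le F^n(\tau,\cdot)\le\min(1,e^{\alpha_1\tau}G)$. By Helly's theorem, a subsequence of $F^n(\tau,\cdot)$ converges pointwise to a nonincreasing function $u_0$ with the same bounds. For large $n$ in this subsequence,
$$e^{-\delta}u_0(x+\delta)\le F^n(\tau,x)\le e^{\delta}u_0(x-\delta)\qquad\text{for all }x.\tag{14}$$
Indeed:

- Near $-\infty$, this holds uniformly in $n$ because $G\to1$.
- Near $+\infty$, it holds uniformly in $n$ because the heat kernel formula gives $G(x+\delta)\le e^{-\delta(x-L_0)/(2\kappa\tau)}G(x)$.
- On the remaining bounded interval, it follows from monotonicity and convergence at finitely many points of $\delta\mathbb Z$, since $u_0>0$.

By comparison, $S_t(qu)\ge qS_tu$ for $0<q\le1$ and $0\le u\le 1$. So (13) and (14) give
$$e^{-2\delta}(S_{t_n-\tau}u_0)(x+\delta)\le F^n(t_n,x)\le e^{\delta}(S_{t_n-\tau}u_0)(x-\delta).$$
The function $u_0$ has a Gaussian tail, so Bramson's theorem applies to it. Since $m(t)-m(t-\tau)\to c_*\tau$, there is $x_1$ such that, along the subsequence,
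$$\limsup_n\|F^n(t_n,m(t_n)+x_1+\cdot)-U\|_\infty\le C\delta .$$
As $U$ is Lipschitz and strictly decreasing with $U'(0)<0$, for small $\delta$ this implies
$$\limsup_n|\eta^n_m(t_n)-m(t_n)-x_1|\le C\delta,\qquad\limsup_n\|F^n(t_n,\eta_m^n(t_n)+\cdot)-U\|_\infty\le C\delta .$$
The original sequence was arbitrary, so the first bound rules out any sequence with $|\eta_m^n(t_n)-m(t_n)|\to\infty$. Since $\delta$ was also arbitrary, the second rules out any sequence whose centered profiles stay a fixed distance from $U$. ∎

## References

[1] Y. Achdou, F. J. Buera, J.-M. Lasry, P.-L. Lions, B. Moll, *Partial differential equation models in macroeconomics*, Phil. Trans. R. Soc. A 372 (2014), 20130397.

[2] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[3] H. Berestycki, A. Novikov, J.-M. Roquejoffre, L. Ryzhik, *Diffusion of knowledge and the lottery society*, arXiv:2409.11479 (2024).

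[4] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.

[5] F. Hamel, J. Nolen, J.-M. Roquejoffre, L. Ryzhik, *A short proof of the logarithmic Bramson correction in Fisher–KPP equations*, Netw. Heterog. Media 8 (2013), 275–289.

[6] R. E. Lucas Jr., B. Moll, *Knowledge growth and the allocation of time*, J. Political Econ. 122 (2014), 1–51.

[7] G. Papanicolaou, L. Ryzhik, K. Velcheva, *Traveling waves in a mean field learning model*, arXiv:2002.06287 (2020).

[8] A. Porretta, L. Rossi, *Traveling waves for a nonlocal KPP equation and mean-field game models of knowledge diffusion*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 947–1007.
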